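\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[hyphens]{url}
\usepackage{mathtools, mathrsfs, amssymb, hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand\cA{\mathscr{A}} \newcommand\cB{\mathscr{B}}
\newcommand\cJ{\mathscr{J}} \newcommand\cO{\mathscr{O}}
\newcommand\cS{\mathscr{S}} \newcommand\cU{\mathscr{U}}
\newcommand\CC{\mathbb{C}} \newcommand\FF{\mathbb{F}}
\newcommand\GG{\mathbb{G}} \newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}} \newcommand\ZZ{\mathbb{Z}}
\newcommand\fra{\mathfrak{a}} \newcommand\fro{\mathfrak{o}}
\newcommand\rH{\operatorname{H}}
\newcommand\rd{\mathrm{d}}
\newcommand\pic{\operatorname{Pic}}
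\newcommand\spec{\operatorname{Spec}}
\newcommand\br{\operatorname{Br}}
\newcommand\tr{\operatorname{Tr}}
\newcommand\nm{\operatorname{Nm}}
\newcommand\et{\mathrm{\acute{e}t}}
\newcommand\tor{\mathrm{tor}}
\newcommand\kt{k^{\mathrm{t}}}

\begin{document}

\title[Tame points and the toric section conjecture]{Tame points and the toric section conjecture over $p$-adic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bresciani's theorem that the toric Galois sections of a hyperbolic curve over a $p$-adic field are its rational points. More generally, a profinite or pro-$p$ Galois section comes from a unique rational point as soon as each of its \'etale neighbourhoods has a tamely ramified point.

The proof is a computation with K\"ahler differentials of valuation rings. It does not use the Tate--Voloch or Manin--Mumford conjectures, semistable reduction, or Mochizuki's anabelian theorems.
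\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ is a finite extension of $\QQ_{p}$. By a curve we mean a smooth, projective, geometrically connected one, and hyperbolic means of genus at least $2$.

\subsection{The section conjecture}

Let $X$ be a hyperbolic curve over $k$. A \emph{Galois section} of $X$ is a continuous splitting of
\[1 \to \pi_{1}(X_{\bar{k}}) \to \pi_{1}(X) \to G_{k} \to 1,\]
taken up to conjugation by $\pi_{1}(X_{\bar{k}})$. If we replace $\pi_{1}(X_{\bar{k}})$ by its maximal pro-$p$ quotient, we speak of \emph{pro-$p$ sections}. A rational point induces a section of each kind, and these sections are called \emph{geometric}. The $p$-adic form of Grothendieck's section conjecture says that rational points and Galois sections correspond bijectively.

\subsection{The toric section conjecture}

An affine gerbe of finite type over $k$ is \emph{virtually toric}, or vt, if the identity components of its geometric automorphism groups are tori. N. Borne and A. Vistoli \cite[Theorem 7.1]{BV19} construct a projective limit $\Pi^{\tor}_{X/k} = \varprojlim_{i} \Gamma_{i}$ of vt gerbes, with a morphism $X \to \Pi^{\tor}_{X/k}$ which is universal for morphisms from $X$ to vt gerbes. Following G. Bresciani \cite{Bre}, the set of \emph{toric Galois sections} is
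\[\cS^{\tor}_{X/k} = \varprojlim_{i}\, \bigl(\Gamma_{i}(k)/\text{isomorphism}\bigr).\]

\subsection{Main results}

Our purpose is to give a simpler proof of the main theorem of \cite{Bre}, in both of its forms. The index of a curve is the gcd of the degrees of its closed points.

\begin{theorem}[Bresciani]\label{thm:toric}
For every hyperbolic curve $X$ over $k$, the map $X(k) \to \cS^{\tor}_{X/k}$ is a bijection.
\end{theorem}

\begin{theorem}[Bresciani]\label{thm:index}
A non-geometric Galois section $s$ of a hyperbolic curve $X$ over $k$ lifts to a finite \'etale cover $Y \to X$ whose index is a multiple of $p$.

If the pro-$p$ section induced by $s$ is not geometric, for instance if $X(k) = \emptyset$, then there is such a cover which is geometrically Galois of $p$-power degree.
\end{theorem}

Write $\kt$ for the maximal tamely ramified extension of $k$, and call a point \emph{tame} if it is defined over $\kt$. A curve whose index is prime to $p$ has a tame point. We deduce both theorems from the following one; \'etale neighbourhoods are recalled in \S\ref{sect:nbd}.

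\begin{theorem}\label{thm:tame}
Let $s$ be a Galois section, or a pro-$p$ section, of a hyperbolic curve $X$ over $k$. If every \'etale neighbourhood of $s$ has a tame point, then $s$ is induced by exactly one point of $X(k)$.
\end{theorem}

Besides the basic theory of curves and local fields, the proof of Theorem~\ref{thm:tame} uses two classical facts about valued fields, stated in \S\ref{sect:local}: J.-M. Fontaine's description of the differentials of the ring of integers of an algebraic closure, and J. Ax's approximation lemma. To pass to Theorem~\ref{thm:toric} we also need, as does \cite{Bre}, the theorem of Roquette and Lichtenbaum on the index.

\subsection{A byproduct}

The uniqueness in Theorem~\ref{thm:tame} says that distinct rational points have distinct pro-$p$ sections. For projective curves over $p$-adic fields, we thus recover a theorem of S. Mochizuki \cite[Theorem 19.1]{Moc}, which is one of the inputs of \cite{Bre}.

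\subsection{Earlier work}

The proof in \cite{Bre} studies the points of $X$ which are highly $p$-divisible in the Jacobian, and compares them with torsion points of order prime to $p$. The comparison uses semistable reduction and N\'eron models. The torsion points are then controlled by T. Scanlon's work on the Tate--Voloch conjecture \cite{Sca}, by M. Raynaud's proof of the Manin--Mumford conjecture \cite{Ray}, and by Mochizuki's injectivity theorem. Torsion of order prime to $p$ plays no role below, and none of these results is needed.

A recent preprint of OpenAI \cite{OAI} gives a proof of the full $p$-adic section conjecture. That statement implies Theorem~\ref{thm:toric}, by Proposition~\ref{prop:toric}(2) below, and makes Theorem~\ref{thm:index} vacuous. Its proof rests on the localization theorem of F. Pop and J. Stix \cite{PS}, on J. Koenigsmann's birational theorem \cite{Koe}, on the resolution of nonsingularities of Mochizuki and S. Tsujimura \cite{MT}, and on analytic patching and uniformization. We use none of this. Notice that the pro-$p$ case of Theorem~\ref{thm:tame} does need a hypothesis, since Y. Hoshi has constructed pro-$p$ sections which are not geometric \cite{Hos}.

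Several of our ideas are borrowed. The reduction from toric sections to the index, the use of multiplication by $p^{n}$ on the Jacobian and the passage to a non-hyperelliptic cover are in \cite{Bre}. The plan of choosing tame points in a tower of neighbourhoods and proving that they converge in the canonical embedding is Mochizuki's \cite{Moc}; he carries it out with Faltings' $p$-adic Hodge theory, for certain sections over a field with imperfect residue field. The evaluation of $1$-forms at points of an abelian variety is due to Fontaine \cite{Fon}, as is the idea of playing it against J. Tate's vanishing theorem \cite{Tat}. Related uses of differentials to detect ramification in $p$-adic towers can be found in the work of A. Iovita, J. Morrow and A. Zaharescu \cite{IMZ} and of T. He \cite{He}. The final compactness argument is A. Tamagawa's \cite[Proposition 2.8]{Tam}. What is new, to our knowledge, is Theorem~\ref{thm:tower} and its proof.

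\subsection{Notation and conventions}

We write $G_{E}$ for the absolute Galois group of a field $E$ and, if $E$ is valued, $\cO_{E}$ for its valuation ring. The valuation $v_{p}$ is normalized by $v_{p}(p) = 1$. The absolute value of a rational function at a pole is $+\infty$. We fix primitive $p^{j}$-th roots of unity $\zeta_{j}$ with $\zeta_{j+1}^{p} = \zeta_{j}$, and $\chi$ is the $p$-adic cyclotomic character. The Jacobian of $X$ is $J_{X}$.

Gerbes are used only in \S\ref{sect:gerbes}, which is not needed for Theorems~\ref{thm:index} and \ref{thm:tame}.

\section{Toric and \'etale sections}

In this section $X$ is a hyperbolic curve over $k$.

\subsection{Neighbourhoods}\label{sect:nbd}

Let $\Delta$ be either $\pi_{1}(X_{\bar{k}})$ or its maximal pro-$p$ quotient, let $\Pi$ be the corresponding extension of $G_{k}$, and fix a section $s: G_{k} \to \Pi$. If $N \subset \Delta$ is an open subgroup normalized by $s(G_{k})$, the subgroup $N \cdot s(G_{k})$ defines a geometrically connected \'etale cover $X_{N} \to X$ of degree $[\Delta:N]$. These covers are the \emph{(\'etale) neighbourhoods} of $s$.

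Since $\Delta$ is topologically finitely generated, its open characteristic subgroups are cofinal; they give geometrically Galois neighbourhoods. The section $s$ lifts to a section of $X_{N}$ of the same kind, whose neighbourhoods are the $X_{N'}$ with $N' \subset N$. In the pro-$p$ case, this uses the fact that $N$ is the maximal pro-$p$ quotient of $\pi_{1}(X_{N,\bar{k}})$.

A point $x \in X(k)$ induces $s$ if and only if it lifts to $\varprojlim_{N} X_{N}(k)$. Indeed, the geometric fiber of $\varprojlim_{N} X_{N}$ over $x$ is $\Pi/s(G_{k})$, with $G_{k}$ acting through the section of $x$, and a fixed point amounts to an element of $\Delta$ conjugating one section into the other.

\subsection{Toric sections}\label{sect:gerbes}

The results of this subsection are in substance contained in \cite{Bre}. We give direct proofs of what we need.

By the universal property, a toric section $\sigma$ attaches to each morphism $f: X \to \Gamma$ to a vt gerbe an isomorphism class $\sigma(f)$ in $\Gamma(k)$. These classes are compatible with morphisms of vt gerbes under $X$, and they determine $\sigma$. The toric section of $x \in X(k)$ is $f \mapsto f(x)$.

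Take $\Delta = \pi_{1}(X_{\bar{k}})$, and let $N$ range over its open characteristic subgroups. The extension $\pi_{1}(X)/N$ of $G_{k}$ defines a finite gerbe $\Phi_{N}$ with a morphism $X \to \Phi_{N}$, and every morphism from $X$ to a finite gerbe factors through some $\Phi_{N}$, see \cite[\S\S 8, 9]{BV15}. Isomorphism classes in $\Phi_{N}(k)$ are $\Delta/N$-conjugacy classes of sections of $\pi_{1}(X)/N \to G_{k}$. Each conjugacy class is finite, so by compactness the classes attached to $\sigma$ come from a unique Galois section $s$, the \emph{underlying} section of $\sigma$. The point $\varphi_{N}: \spec k \to \Phi_{N}$ given by $s$ is a finite \'etale morphism, and
\[X_{N} = X \times_{\Phi_{N}} \spec k.\]

A morphism of affine gerbes is \emph{locally full} if it is surjective on geometric automorphism groups, or equivalently if it is a relative gerbe \cite[Proposition 3.10]{BV19}.

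\begin{lemma}\label{lem:lift}
Let $X \xrightarrow{f} \Gamma \to \Phi_{N}$ be a factorization with $\Gamma$ vt and $\Gamma \to \Phi_{N}$ locally full, and let $\Psi$ be the fiber of $\Gamma$ over $\varphi_{N}$. Assume that the induced morphism $X_{N} \to \Psi$ lifts along a locally full morphism $\Psi' \to \Psi$ of vt gerbes. Then $\sigma(f)$ is in the image of $\Psi'(k)$.
\end{lemma}

\begin{proof}
Let $\Gamma' \to \Gamma$ be the Weil restriction of $\Psi' \to \Psi$ along the finite \'etale morphism $\Psi \to \Gamma$. An $S$-point of $\Gamma'$ is an $S$-point of $\Gamma$ together with a lift of $S \times_{\Gamma} \Psi \to \Psi$ to $\Psi'$.

\'Etale locally on $\Gamma$, the stack $\Gamma'$ is a finite product of pullbacks of $\Psi' \to \Psi$. Hence it is an affine gerbe of finite type, and its geometric automorphism group is an extension of that of $\Gamma$ by a product of subgroups of that of $\Psi'$. Such a group has no non-trivial unipotent elements, so $\Gamma'$ is vt.

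Since $X \times_{\Gamma} \Psi = X_{N}$, the hypothesis lifts $f$ to $\Gamma'$. Thus a point $\spec k \to \Gamma$ representing $\sigma(f)$ lifts to $\Gamma'$, i.e. $\spec k \times_{\Gamma} \Psi \to \Psi$ lifts to $\Psi'$. The scheme $\spec k \times_{\Gamma} \Psi$ has a rational point, because the image of $\sigma(f)$ in $\Phi_{N}$ is isomorphic to $\varphi_{N}$. This gives the required object of $\Psi'(k)$.
\end{proof}

\begin{proposition}\label{prop:toric}
Let $\sigma$ be a toric section of $X$ with underlying section $s$.
\begin{enumerate}
\item Every neighbourhood of $s$ has index $1$.
\item If $s$ is induced by $x \in X(k)$, then so is $\sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) It is enough to treat $X_{N}$ with $N$ characteristic. A class in the kernel of $\br(k) \to \br(X_{N})$ is represented by a $\GG_{m}$-gerbe $\Psi'$ over $k$ which receives a morphism from $X_{N}$. Lemma~\ref{lem:lift}, with $\Gamma = \Phi_{N}$ and $\Psi = \spec k$, gives $\Psi'(k) \neq \emptyset$. So the kernel is trivial. By the theorem of Roquette and Lichtenbaum \cite{Lic}, its order is the index of $X_{N}$.

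(2) We take for $\varphi_{N}$ the image of $x$, so that the curves $X_{N}$ have compatible rational points $x_{N}$ over $x$. Let $f$ be a morphism from $X$ to a vt gerbe. Use $f(x)$ to identify this gerbe with a classifying stack $\cB G$; we must show that $\sigma(f)$ is the trivial $G$-torsor. Let $T$ be the torus $G^{0}$, and $e$ the degree of a splitting field of $T$, so that $e \cdot \rH^{1}(k,T) = 0$.

Fix a factorization of $X \to \cB(G/T)$ through some $\Phi_{N_{0}}$. For $N \subset N_{0}$, the morphism $f$ lifts to the vt gerbe $\Gamma = \cB G \times_{\cB(G/T)} \Phi_{N}$, which is locally full over $\Phi_{N}$ with fiber $\cB T$. The morphisms $X_{N} \to \cB T$ are compatible $T$-torsors, trivial at $x_{N}$. The obstruction to lifting them along $e: T \to T$ is a class in $\rH^{2}(X_{N},T[e])$ which vanishes at $x_{N}$.

Now $\varinjlim_{N} \rH^{i}(X_{N,\bar{k}},\ZZ/e) = 0$ for $i = 1,2$: every \'etale cover becomes trivial in the tower, and on $\rH^{2}$ the transition maps are multiplication by the degrees. By the Hochschild--Serre spectral sequence, evaluation at $(x_{N})_{N}$ identifies $\varinjlim_{N}\rH^{2}(X_{N},T[e])$ with $\rH^{2}(k,T[e])$. Hence the obstruction vanishes for $N$ small enough. By Lemma~\ref{lem:lift} applied to $e: \cB T \to \cB T$, the torsor $\sigma(f)$ is induced by an element of $e \cdot \rH^{1}(k,T) = 0$.
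\end{proof}

\section{Differentials of valuation rings}\label{sect:local}

We work in a field which is larger than $\bar{k}$, in order to have generic points at our disposal.

\begin{notation}
The following notation is in force in this section and the next.
\begin{itemize}
\item $W$ is the ring of Witt vectors of an algebraic closure of the rational function field $\FF_{p}(\bar{\tau})$, and $\tau \in W$ is a lift of the variable $\bar{\tau}$.
\item $\bar{F}$ is an algebraic closure of $F_{0} = W[1/p]$, with valuation ring $\fro$. We embed $\bar{k}$ in $\bar{F}$ over $\QQ_{p}$, and put $F = kF_{0}$.
\item $K \supset \kt$ is the maximal tamely ramified extension of $F$. As the residue field of $F$ is algebraically closed, the finite subextensions of $K/F$ have degree prime to $p$.
\item $\Omega = \Omega_{\fro/\cO_{K}}$ is the module of K\"ahler differentials, with its action of $G_{F}$.
\end{itemize}
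\end{notation}

Since $\bar{\tau}$ is transcendental over the residue field of $\bar{k}$, we have
\begin{equation}\label{eq:gauss}
|a + b\tau| = \max(|a|,|b|) \qquad \text{for } a,b \in \bar{k}.
\end{equation}

\subsection{Galois invariant differentials}

Here are the two results that we quote. In both, $E$ is a complete discretely valued field of characteristic $0$, with perfect residue field of characteristic $p$.

\begin{theorem}[{Fontaine \cite[\S 1]{Fon}}]\label{thm:fontaine}
The map $\bar{E} \to \Omega_{\cO_{\bar{E}}/\cO_{E}}$ which sends $b/p^{j}$ to $b\,\rd\zeta_{j}/\zeta_{j}$, for $b \in \cO_{\bar{E}}$, is surjective. Its kernel is $(\zeta_{1}-1)^{-1}\mathfrak{D}_{E}^{-1}\cO_{\bar{E}}$, where $\mathfrak{D}_{E}$ is the absolute different of $E$.
\end{theorem}

\begin{theorem}[{Ax \cite{Ax}}]\label{thm:ax}
Let $E'/E$ be an algebraic extension and $b \in \bar{E}$. If $|\gamma(b) - b| \le \varepsilon$ for all $\gamma \in G_{E'}$, then $|b - b'| \le |p|^{-2}\varepsilon$ for some $b' \in E'$. In particular, the fixed field of $G_{k}$ in $\CC_{p}$ is $k$.
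\end{theorem}

Apply Theorem~\ref{thm:fontaine} to the finite subextensions $E$ of $K/F$, whose absolute differents all divide $p\mathfrak{D}_{F}$, and pass to the limit. We get an identification
\begin{equation}\label{eq:omega}
\Omega = \bar{F}/\fra,
\end{equation}
where $\fra$ is a bounded $\fro$-submodule, $\rd\zeta_{j}/\zeta_{j}$ is the class of $p^{-j}$, and $\gamma \in G_{F}$ acts by $b \mapsto \chi(\gamma)\gamma(b)$. By the case $E = k$ of the same theorem, the differentials coming from $\Omega_{\cO_{\bar{k}}/\cO_{k}}$ are represented by elements of $\bar{k}$.

The next lemma is a quantitative form of Tate's theorem that $\CC_{p}(1)$ has no non-zero Galois invariants \cite{Tat}.

\begin{lemma}\label{lem:tate}
If $E/F$ is a finite extension, then $\Omega^{G_{E}}$ is killed by $p^{5}[E:F_{0}]$.
\end{lemma}

\begin{proof}
Put $d = [E:F_{0}]$ and $r = v_{p}(d) + 5$. Assume by contradiction that $b \in \bar{F}$ represents an invariant class and that $p^{r}b \notin \fra$. Then $\fra \subset p^{r}b\fro$, hence $\chi(\gamma)\gamma(b)/b \in 1 + p^{r}\fro$ for $\gamma \in G_{E}$. So, for $\gamma \in G_{F_{0}}$, the class of $\chi(\gamma)\gamma(b)$ in $\bar{F}^{*}/(1 + p^{r}\fro)$ depends only on the coset $\gamma G_{E}$. The product $B$ of these elements over a set of coset representatives satisfies
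\[\chi(\gamma)^{d}\,\gamma(B)/B \in 1 + p^{r}\fro \qquad \text{for all } \gamma \in G_{F_{0}}.\]

By Theorem~\ref{thm:ax} for $E' = F_{0}(\mu_{p^{\infty}})$, there are $i \ge 1$ and $B' \in F_{0}(\zeta_{i})$ with $B'/B \in 1 + p^{r-2}\fro$. Since $F_{0}$ is absolutely unramified, there is $\gamma \in G_{F_{0}}$ with $\chi(\gamma) = 1+p$, and
\[q = (1+p)^{d}\,\gamma(B')/B' \in 1 + p^{r-2}W[\zeta_{i}].\]
The norm of $\gamma(B')/B'$ from $F_{0}(\zeta_{i})$ to $F_{0}$ is $1$. Therefore
\[\tr(\log q) = d\,(p-1)p^{i-1}\log(1+p).\]
The right hand side has valuation at most $v_{p}(d) + i + 1$. On the other hand, $\log q \in p^{r-2}W[\zeta_{i}]$, and the trace of each power of $\zeta_{i}$ is divisible by $p^{i-1}$. So the left hand side has valuation at least $r + i - 3 = v_{p}(d) + i + 2$, a contradiction.
\end{proof}

\subsection{Abelian varieties}\label{sect:abelian}

Let $A$ be an abelian variety over $k$, let $\cA$ be any proper flat model of $A$ over $\cO_{k}$, and let $\omega$ be a global section of $\Omega_{\cA/\cO_{k}}$. For $P \in A(\bar{F}) = \cA(\fro)$, put
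\[\omega(P) = P^{*}\omega \in \Omega.\]
The map $P \mapsto \omega(P)$ is $G_{F}$-equivariant and vanishes on $A(K)$. If $P \in A(\bar{k})$, then $\omega(P)$ is represented in \eqref{eq:omega} by an element of $\bar{k}$.

\begin{lemma}[Fontaine]\label{lem:additive}
After multiplying $\omega$ by a power of $p$, the map $\omega: A(\bar{F}) \to \Omega$ is a homomorphism.
\end{lemma}

\begin{proof}
Consider the closure in $\cA^{3}$ of the graph of the addition of $A$. On it, the differential $\mathrm{pr}_{1}^{*}\omega + \mathrm{pr}_{2}^{*}\omega - \mathrm{pr}_{3}^{*}\omega$ vanishes after inverting $p$, so it is killed by a power of $p$. Now pull back along the $\fro$-point $(P,Q,P+Q)$.
\end{proof}

\section{Towers of curves}\label{sect:tower}

An \'etale cover of curves $Y \to X$ over $k$ is an \emph{$n$-covering} if $Y_{\bar{k}} \to X_{\bar{k}}$ is the maximal abelian \'etale cover of exponent $n$. Suppose that $L/k$ is finite and that $y \in Y(L)$ has image $x$. Then there is a morphism
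\begin{equation}\label{eq:divide}
u: Y_{L} \to (J_{X})_{L} \qquad \text{with} \qquad n \cdot u(y') = [x'] - [x]
\end{equation}
for every point $y'$ of $Y$ with image $x'$. Indeed, such morphisms exist over $\bar{k}$, where $Y$ is a pullback of $n: J_{X} \to J_{X}$. Exactly one of them sends $y$ to $0$, and this one descends to $L$.

This section is devoted to the following result: two coverings are enough to force all tame points to be close to each other.

\begin{theorem}\label{thm:tower}
Let $X$ be a curve of genus $g \ge 2$ over $k$, let $\omega_{1},\omega_{2}$ be regular $1$-forms on $X$ without common zeros, and put $h = \omega_{2}/\omega_{1}$. For every $m \ge 0$, the following holds for all large $n$.

If $Y \to X$ is a $p^{n}$-covering, $Z \to Y$ is a $p$-covering, and $x,x'$ are the images in $X$ of two points of $Z(\kt)$, with $|h(x)| \le 1$, then
\[|h(x') - h(x)| < |p|^{m}.\]
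\end{theorem}

Let $L/k$ be a finite extension and $t$ a non-constant rational function on a curve $Y$ over $L$. The \emph{Gauss valuation} of $L(t)$ is defined on polynomials by $|\sum a_{i}t^{i}| = \max |a_{i}|$. It is discrete, and a uniformizer of $L$ is a uniformizer for it.

\begin{definition}
The function $t$ is \emph{mild} if the Gauss valuation has an extension to $L(Y)$, with valuation ring $V$, such that the torsion submodule of $\Omega_{V/\cO_{L}}$ is killed by $p$.
\end{definition}

\begin{remark}
Here is the idea of the proof. Suppose that $h(x')$ is far from $h(x)$. The upper covering provides two points of $Y$ whose difference is divisible by $p$ in the Picard group, and a computation of norms then shows that $t = (h - h(x))/p^{m}$ is mild on $Y$. The lower covering allows us to divide the relation $\omega_{2} - h\omega_{1} = 0$ by $p^{n}$. The result is a torsion differential, and Lemma~\ref{lem:tate} shows that it is not killed by $p$.
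\end{remark}

\subsection{The upper covering}

\begin{proposition}\label{prop:mild}
Let $t$ be a rational function on a curve $Y$ over $L$. Assume that there are $y,y' \in Y(L)$ with
\[t(y) = 0, \qquad |t(y')| \ge 1, \qquad [y] - [y'] \in p\pic(Y).\]
Then $t$ is mild.
\end{proposition}

\begin{proof}
Let $\pi$ be a uniformizer of $L$ and $\FF$ its residue field. Let $M$ be the completion of $L(t)$ for the Gauss valuation, and $\rho: M^{*} \to \FF(t)^{*}$ the homomorphism which sends $\pi$ to $1$ and each unit to its residue class.

Choose $f \in L(Y)^{*}$ with divisor $[y] - [y'] + pD$. The divisor of the norm $\nm(f) \in L(t)$ is $[0] - [t(y')] + p\,t_{*}D$, and $t_{*}D$ has degree $0$. Hence
\[\nm(f) = \lambda \cdot \frac{t}{1 - \mu t} \cdot R^{p},\]
with $\lambda \in L^{*}$, $R \in L(t)^{*}$ and $\mu = 1/t(y') \in \cO_{L}$. The order of $\rho(\nm f)$ at $t = 0$ is then congruent to $1$ modulo $p$, so $\rho(\nm f)$ is not a $p$-th power. The norm is the product of the local norms $\nm_{V}$ from the completions of $L(Y)$ at the extensions $V$ of the Gauss valuation. We may therefore fix $V$ such that
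\begin{equation}\label{eq:notpower}
\rho(\nm_{V} f) \text{ is not a $p$-th power.}
\end{equation}

Let $\varpi$ be a uniformizer of $V$, let $\kappa$ be its residue field, and write $\pi = \epsilon\varpi^{e}$ with $\epsilon \in V^{*}$. We claim that $p \nmid e$ or $\bar{\epsilon} \notin \kappa^{p}$. For $b \in V^{*}$, filtering $V/\pi V$ by the powers of $\varpi$ gives
\[\rho(\nm_{V} b) = \nm_{\kappa/\FF(t)}(\bar{b})^{e}.\]
Since $\rho(\nm_{V}\pi) = 1$, it follows that $\rho(\nm_{V}\varpi) \cdot \nm_{\kappa/\FF(t)}(\bar{\epsilon})$ is an $e$-th root of unity. It thus lies in the finite field $\FF$, and is a $p$-th power. If $p \mid e$ and $\bar{\epsilon} \in \kappa^{p}$, then $\rho \circ \nm_{V}$ sends both $V^{*}$ and $\varpi$ to $p$-th powers. This contradicts \eqref{eq:notpower} and proves the claim.

The ring $V$ is a localization of a finite algebra over $\cO_{L}[t]_{(\pi)}$, so $\Omega_{V/\cO_{L}}$ is finitely generated, of rank $1$. As $\kappa$ is a function field in one variable over a perfect field, $\Omega_{\kappa/\FF}$ is spanned by $\rd\bar{b}$ for any $b \in V$ with $\bar{b} \notin \kappa^{p}$. By Nakayama's lemma, $\rd\varpi$ and $\rd b$ generate $\Omega_{V/\cO_{L}}$ for any such $b$. We also have
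\[0 = \rd\pi = \varpi^{e-1}(e\epsilon\,\rd\varpi + \varpi\,\rd\epsilon).\]
If $p \nmid e$, put $\theta = e\epsilon\,\rd\varpi + \varpi\,\rd\epsilon$; then $\theta$ and $\rd b$ are generators. If $p \mid e$, we may take $b = \epsilon$ by the claim; put $\theta = (e/\varpi)\epsilon\,\rd\varpi + \rd\epsilon$, so that $\theta$ and $\rd\varpi$ are generators.

In both cases $\pi\theta = 0$, and the quotient of $\Omega_{V/\cO_{L}}$ by $V\theta$ is cyclic of rank $1$, hence free. So the torsion submodule is $V\theta$, which is killed by $p$.
\end{proof}

\subsection{The lower covering}

\begin{proposition}\label{prop:notmild}
Let $X,\omega_{1},\omega_{2},h,m$ be as in Theorem~\ref{thm:tower}, and assume that $X(k) \neq \emptyset$. There exists $n_{0}$ with the following property. If $n \ge n_{0}$, $L/k$ is a finite tame extension, $Y \to X$ is a $p^{n}$-covering with $Y(L) \neq \emptyset$ and $a \in \cO_{L}$, then $t = (h-a)/p^{m}$ is not mild on $Y_{L}$.
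\end{proposition}

\begin{proof}
We first make some choices which do not depend on $n,L,Y,a$. Embed $X$ in $J = J_{X}$ by means of a rational point, and view $\omega_{1},\omega_{2}$ as invariant forms on $J$. Fix a proper flat model $\cJ$ of $J$. Multiplying both forms by the same power of $p$ does not change $h$, so we may assume that they extend to $\cJ$ and, by Lemma~\ref{lem:additive}, that they define homomorphisms $J(\bar{F}) \to \Omega$.

The function $h$ has degree $2g-2$, and its poles are the zeros of $\omega_{1}$. Let $U \subset X$ be the complement of these points, and let $\cU \subset \cJ \times \mathbb{A}^{1}$ be the closure of the graph of $h|_{U}$. Since $\omega_{1}$ generates $\Omega_{U/k}$, there are $c \ge 0$ and $b \in \cO(\cU)$ with
\begin{equation}\label{eq:dh}
p^{c}\,\rd h = b\,\omega_{1} \qquad \text{on } \cU.
\end{equation}
By \eqref{eq:omega}, we can fix $j$ such that $\zeta = \zeta_{j}$ satisfies $p^{c+m}\rd\zeta \neq 0$ in $\Omega$.

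Now let $n,L,Y,a$ be given, and assume that $t$ is mild, with valuation ring $V$. We are going to bound $n$. The residue class of $\tau\zeta$ is transcendental over $\FF_{p}$, so the embedding $L(t) \to \bar{F}$, $t \mapsto \tau\zeta$, induces the Gauss valuation. Since $\bar{F}$ is algebraically closed, it extends to an embedding $L(Y) \to \bar{F}$ which maps $V$ into $\fro$. This is a point $\eta \in Y(\bar{F})$, whose image $\xi \in X(\bar{F})$ satisfies
\[h(\xi) = a + p^{m}\zeta\tau.\]
Choose a point of $Y(L)$, with image $x \in X(L)$. Let $u: Y_{L} \to J_{L}$ be as in \eqref{eq:divide} and put $P = u(\eta)$, so that $p^{n}P = \xi - x$.

\smallskip
\emph{Step 1: $p^{n}\omega_{1}(P) \neq 0$.} Since $|h(\xi)| \le 1$, the point $\xi$ extends to an $\fro$-point of $\cU$. As $a \in \cO_{K}$ and $\tau \in \cO_{K}^{*}$, equation \eqref{eq:dh} gives
\[b(\xi)\,\omega_{1}(\xi) = p^{c}\,\rd(a + p^{m}\zeta\tau) = p^{c+m}\tau\,\rd\zeta \neq 0.\]
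Moreover $\omega_{1}(x) = 0$, because $L \subset K$. Hence $p^{n}\omega_{1}(P) = \omega_{1}(\xi) \neq 0$.

\smallskip
\emph{Step 2: $p\,(\omega_{2}(P) - h(\xi)\,\omega_{1}(P)) = 0$.} By properness, $u$ induces a morphism $\spec V \to \cJ$. Since $h = a + p^{m}t \in V$, we can form
\[u^{*}\omega_{2} - h\,u^{*}\omega_{1} \in \Omega_{V/\cO_{L}}.\]
On the curve $Y_{L}$, the form $p^{n}u^{*}\omega_{i}$ is the pullback of $\omega_{i}$ from $X$, where $\omega_{2} = h\omega_{1}$. So our element vanishes in $\Omega_{L(Y)/L}$, i.e. it is torsion, and by assumption it is killed by $p$. Its image under $\Omega_{V/\cO_{L}} \to \Omega$ is $\omega_{2}(P) - h(\xi)\,\omega_{1}(P)$.

\smallskip
\emph{Step 3: $p^{m+1}\omega_{1}(P)$ is fixed by $G_{E}$, where $E = FL(\xi)$.} For $\gamma \in G_{E}$, the point $Q = \gamma(P) - P$ is killed by $p^{n}$, hence it lies in $J(\bar{k})$. By \S\ref{sect:abelian}, each $\omega_{i}(Q)$ is represented by some $q_{i} \in \bar{k}$. Subtract the relation of Step 2 from its conjugate under $\gamma$. We get $p\,(\omega_{2}(Q) - h(\xi)\,\omega_{1}(Q)) = 0$, that is,
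\[p\,(q_{2} - aq_{1}) - (p^{m+1}\zeta q_{1})\,\tau \in \fra.\]
By \eqref{eq:gauss}, this implies $p^{m+1}q_{1} \in \fra$. Therefore
\[(\gamma - 1)\,p^{m+1}\omega_{1}(P) = p^{m+1}\omega_{1}(Q) = 0.\]

\smallskip
By Step 3 and Lemma~\ref{lem:tate}, the differential $\omega_{1}(P)$ is killed by $p^{m+6}[E:F_{0}]$. By Step 1, then, $n < m + 6 + v_{p}([E:F_{0}])$. The degree $[FL:F]$ is prime to $p$, and $[E:FL] \le (2g-2)p^{j}$ because $h(\xi) \in FL(\zeta)$. We conclude that
\[n < m + 6 + v_{p}([F:F_{0}]) + j + \log_{p}(2g-2),\]
and this bound does not depend on $L$, $Y$ or $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tower}]
Tame points stay tame over a finite extension of $k$, so we may assume that $X(k) \neq \emptyset$. Let $n \ge n_{0}$, with $n_{0}$ as in Proposition~\ref{prop:notmild}. Let $L/k$ be a finite tame extension over which the two points of $Z$ are defined, and let $y,y' \in Y(L)$ be their images. By \eqref{eq:divide} for the $p$-covering $Z \to Y$, the class $[y] - [y']$ is divisible by $p$ in $J_{Y}(L)$. This group is $\pic^{0}(Y_{L})$, since $Y(L) \neq \emptyset$.

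The function $t = (h - h(x))/p^{m}$ on $Y_{L}$ vanishes at $y$, and it is not mild by Proposition~\ref{prop:notmild}. Hence $|t(y')| < 1$ by Proposition~\ref{prop:mild}.
\end{proof}

\section{Sections over $p$-adic fields}

Let $s$ be a Galois section or a pro-$p$ section of a hyperbolic curve $X$ over $k$, and let $\Delta$ be as in \S\ref{sect:nbd}. Consider the open characteristic subgroups
\[N_{n} = \overline{\Delta^{p^{n}}[\Delta,\Delta]}, \qquad N_{n}' = \overline{N_{n}^{p}[N_{n},N_{n}]},\]
and write $Y_{n}$, $Z_{n}$ for the corresponding neighbourhoods of $s$. Then $Y_{n} \to X$ is a $p^{n}$-covering and $Z_{n} \to Y_{n}$ is a $p$-covering. Since $N_{n+1}' \subset N_{n}'$, the images $S_{n} \subset X(\kt)$ of the sets $Z_{n}(\kt)$ form a decreasing sequence. Each $S_{n}$ is stable under $G_{k}$.

\subsection{Convergence of tame points}

\begin{proposition}\label{prop:limit}
Assume that $X_{\bar{k}}$ is not hyperelliptic and that every $S_{n}$ is non-empty. Then $X(k) \neq \emptyset$, and $\bigcap_{n} S_{n}$ has at most one element.
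\end{proposition}

\begin{proof}
Since $k$ is infinite and the canonical system has no base points, there is a basis $\omega_{1},\dots,\omega_{g}$ of the regular $1$-forms on $X$ in which no two forms have a common zero. It gives an embedding $X \subset \PP^{g-1}$.

Choose $x_{n} \in S_{n}$ for each $n$. After passing to a subsequence and reordering the basis, we may assume that the affine coordinates $h_{i} = \omega_{i}/\omega_{1}$, $2 \le i \le g$, satisfy $|h_{i}(x_{n})| \le 1$ for all $i,n$. By Theorem~\ref{thm:tower},
\begin{equation}\label{eq:shrink}
\sup_{x' \in S_{n}} |h_{i}(x') - h_{i}(x_{n})| \longrightarrow 0 \qquad \text{as } n \to \infty.
\end{equation}
Taking for $x'$ the later terms of the sequence, we see that $(x_{n})_{n}$ converges to a point of $X(\CC_{p})$. Taking for $x'$ the Galois conjugates of $x_{n}$, we see that the limit is fixed by $G_{k}$. By Theorem~\ref{thm:ax}, it is a rational point.

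If $x,x' \in \bigcap_{n} S_{n}$, apply \eqref{eq:shrink} to the constant sequence $x_{n} = x$. It shows that $x'$ has the same coordinates as $x$.
\end{proof}

\begin{lemma}\label{lem:nothyp}
If $X' \to X$ is a $p$-covering of a hyperbolic curve, then $X'_{\bar{k}}$ is not hyperelliptic.
\end{lemma}

\begin{proof}
The group $(\ZZ/p)^{2g}$ acts freely on $X'_{\bar{k}}$. A hyperelliptic involution is central and has fixed points, so the group would act faithfully on the quotient $\PP^{1}$. But $2g \ge 4$, whereas finite abelian subgroups of $\mathrm{PGL}_{2}(\bar{k})$ are generated by two elements.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:tame}]
By Lemma~\ref{lem:nothyp}, every neighbourhood of $s$ is dominated by a neighbourhood $X'$ which is not geometrically hyperelliptic. The neighbourhoods of the lift of $s$ to $X'$ are neighbourhoods of $s$, so they have tame points, and $X'(k) \neq \emptyset$ by Proposition~\ref{prop:limit}. Thus all the compact spaces $X_{N}(k)$ are non-empty, and so is their projective limit. By \S\ref{sect:nbd}, the section $s$ is geometric.

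Any two points of $X(k)$ which induce $s$ lift to $\varprojlim_{N} X_{N}(k)$. The images of the lifts in $X'(k)$ lie in all the sets $S_{n}$ attached to $X'$, hence they coincide by Proposition~\ref{prop:limit}. So the two points are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:index}]
By Theorem~\ref{thm:tame}, some neighbourhood $Y$ of $s$ has no tame points. An extension of $k$ of degree prime to $p$ is tame, so $p$ divides the degree of every closed point of $Y$.

If the pro-$p$ section induced by $s$ is not geometric, apply the same argument to it. We get a neighbourhood $X_{N}$ without tame points, where $N$ is open in the maximal pro-$p$ quotient of $\pi_{1}(X_{\bar{k}})$. After shrinking $N$, we may assume that it is characteristic. Then $X_{N} \to X$ is geometrically Galois of $p$-power degree, and $s$ lifts to it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:toric}]
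Let $\sigma$ be a toric section, with underlying Galois section $s$. By Proposition~\ref{prop:toric}(1), each neighbourhood of $s$ has a closed point of degree prime to $p$, and hence a tame point. By Theorem~\ref{thm:tame}, exactly one point $x \in X(k)$ induces $s$. It induces $\sigma$ by Proposition~\ref{prop:toric}(2). Any point which induces $\sigma$ also induces $s$, and is therefore equal to $x$.
\end{proof}

\begin{thebibliography}{Moc99}

\bibitem[Ax70]{Ax} J. Ax, \emph{Zeros of polynomials over local fields---the Galois action}, J. Algebra \textbf{15} (1970), 417--428.

\bibitem[BV15]{BV15} N. Borne and A. Vistoli, \emph{The Nori fundamental gerbe of a fibered category}, J. Algebraic Geom. \textbf{24} (2015), 311--353.

\bibitem[BV19]{BV19} N. Borne and A. Vistoli, \emph{Fundamental gerbes}, Algebra Number Theory \textbf{13} (2019), 531--576.

\bibitem[Bre24]{Bre} G. Bresciani, \emph{The section conjecture for the toric fundamental group over $p$-adic fields}, arXiv:2409.07923.

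\bibitem[Fon82]{Fon} J.-M. Fontaine, \emph{Formes diff\'erentielles et modules de Tate des vari\'et\'es ab\'eliennes sur les corps locaux}, Invent. Math. \textbf{65} (1982), 379--409.

\bibitem[He24]{He} T. He, \emph{Perfectoidness via Sen theory and applications to Shimura varieties}, arXiv:2407.14488.

\bibitem[Hos10]{Hos} Y. Hoshi, \emph{Existence of nongeometric pro-$p$ Galois sections of hyperbolic curves}, Publ. Res. Inst. Math. Sci. \textbf{46} (2010), 829--848.

\bibitem[IMZ22]{IMZ} A. Iovita, J. S. Morrow and A. Zaharescu, \emph{Ramification of $p$-power torsion points of formal groups}, arXiv:2205.04608.

\bibitem[Koe05]{Koe} J. Koenigsmann, \emph{On the `section conjecture' in anabelian geometry}, J. Reine Angew. Math. \textbf{588} (2005), 221--235.

\bibitem[Lic69]{Lic} S. Lichtenbaum, \emph{Duality theorems for curves over $p$-adic fields}, Invent. Math. \textbf{7} (1969), 120--136.

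\bibitem[Moc99]{Moc} S. Mochizuki, \emph{The local pro-$p$ anabelian geometry of curves}, Invent. Math. \textbf{138} (1999), 319--423.

\bibitem[MT24]{MT} S. Mochizuki and S. Tsujimura, \emph{Resolution of nonsingularities, point-theoreticity, and metric-admissibility for $p$-adic hyperbolic curves}, preprint, version of March 2024.

\bibitem[Ope26]{OAI} OpenAI, \emph{The $p$-adic section conjecture}, preprint, 24 September 2026, \url{https://github.com/openai/math}.

\bibitem[PS17]{PS} F. Pop and J. Stix, \emph{Arithmetic in the fundamental group of a $p$-adic curve. On the $p$-adic section conjecture for curves}, J. Reine Angew. Math. \textbf{725} (2017), 1--40.

\bibitem[Ray83]{Ray} M. Raynaud, \emph{Sous-vari\'et\'es d'une vari\'et\'e ab\'elienne et points de torsion}, in: Arithmetic and geometry I, Progr. Math. \textbf{35}, Birkh\"auser, 1983, 327--352.

\bibitem[Sca99]{Sca} T. Scanlon, \emph{The conjecture of Tate and Voloch on $p$-adic proximity to torsion}, Internat. Math. Res. Notices (1999), no. 17, 909--914.

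\bibitem[Tam97]{Tam} A. Tamagawa, \emph{The Grothendieck conjecture for affine curves}, Compositio Math. \textbf{109} (1997), 135--194.

\bibitem[Tat67]{Tat} J. Tate, \emph{$p$-divisible groups}, in: Proceedings of a conference on local fields (Driebergen, 1966), Springer, 1967, 158--183.

\end{thebibliography}

\end{document}
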